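\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{defn}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\at}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nobreak\noindent\ignorespaces}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

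\title[Sharp $L^p$-boundedness of FIOs of bounded rank]
{Sharp regularity of Fourier integral operators of bounded rank with amplitudes in general H\"ormander classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal order for the global $L^p$-boundedness, $1<p<\infty$, of Fourier integral operators with amplitudes in $S^m_{\rho,\delta}(\Rn)$, $0\le\rho\le1$, $0\le\delta<1$, when the frequency Hessian of the phase has rank at most $\kappa$. The endpoint is included, and the rank may vary in an arbitrary way. In particular, the smooth factorisation condition of Seeger, Sogge and Stein can be dropped. For large $\delta$ the order improves on the known one even for phases of constant rank $\kappa$, $1\le\kappa\le n-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Fourier integral operators (FIOs)
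\begin{equation}\label{eq:FIO}
T_a^\varphi f(x)=\frac1{(2\pi)^n}\int_{\Rn}e^{i\varphi(x,\xi)}\,a(x,\xi)\,\widehat f(\xi)\dd\xi,
\end{equation}
where $\varphi$ is a non-degenerate phase, homogeneous of degree one in $\xi$, and $a\in S^m_{\rho,\delta}(\Rn)$ with $0\le\rho\le1$ and $0\le\delta<1$. We ask for the largest $m$ that guarantees $L^p$-boundedness, if all that is known about the curvature of the phase is that
\begin{equation}\label{eq:rank}
\rank\partial^2_{\xi\xi}\varphi(x,\xi)\le\kappa
\end{equation}
near the support of $a$. By homogeneity, \eqref{eq:rank} always holds with $\kappa=n-1$.

For $\kappa=n-1$, A. Castro, A. Israelsson and W. Staubach \cite{CIS} extended the theorem of A. Seeger, C. Sogge and E. M. Stein \cite{SSS} to all these classes. They proved global $L^p$-boundedness for
\[
m=-(n-\rho)\Big|\frac1p-\frac12\Big|-\frac n2(\delta-\rho)_+,\qquad t_+:=\max(t,0).
\]
(The 2020 preprint has a further loss for $0<\rho<1/2$, which the published version removes.) For $p>2$, Shen and Zhu replaced the last term by $-\frac np(\delta-\rho)_+$; see the account in \cite{ZL}, and see G. Wang and S. He \cite{WH} for $\rho=0$. For $p<2$ and $\delta>\max(\rho,1-\rho)$ the order was improved by X. Zhu and W. Li \cite{ZL}.

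For $\kappa<n-1$ one expects better orders, but the known results need more than \eqref{eq:rank}. When $\rho\ge1/2$ and $\delta=1-\rho$, the order $-(n-(n-\kappa)\rho)|1/p-1/2|$ was obtained in \cite{SSS} under the \emph{smooth factorisation condition}. This requires that the level sets of $\nabla_\xi\varphi(x,\cdot)$, which are affine where the rank equals $\kappa$, extend smoothly across the points where the rank drops. M. Ruzhansky showed that this order is necessary when $\rho=1$ \cite{Ru1}. He also showed that the condition holds for analytic translation invariant phases if $n\le4$ or $\kappa\le2$, that it fails in general, and that the estimate survives in certain examples where it fails; see \cite{Ru2,Ru3}. For general $\rho$ and $\delta$, A. Israelsson, T. Mattsson and W. Staubach \cite{IMS} treated phases of \emph{constant} rank $\kappa$, with the additional loss $\frac n2(\delta-\rho)_+$.

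We show that \eqref{eq:rank} alone is enough, and we determine the exact dependence on $\delta$. For $1\le\kappa\le n-1$ set
\begin{equation}\label{eq:mp}
m_p:=-\big(n-(n-\kappa)\rho\big)\Big|\frac1p-\frac12\Big|-\Delta_p,
\end{equation}
where
\[
\Delta_p:=\begin{cases}
\dfrac np(\delta-\rho)_+,&2\le p\le\infty,\\[3mm]
\dfrac n2(\delta-\rho)_+-\kappa\Big(\dfrac1p-\dfrac12\Big)\big(\delta-\max(\rho,1-\rho)\big)_+,&1\le p\le2.
\end{cases}
\]
Theorem \ref{thm:main} states that $T_a^\varphi$ is globally $L^p$-bounded for $m\le m_p$ and $1<p<\infty$. Theorem \ref{thm:sharp} states that this fails for every $m>m_p$. These results compare with the earlier ones as follows.
\begin{itemize}
\item No factorisation, constant rank or analyticity assumption is made. To our knowledge this is new already for $S^m_{1,0}$, where $m_p=-\kappa|1/p-1/2|$.
\item The order $m_p$ exceeds that of \cite{IMS} if $p>2$ and $\delta>\rho$, and also if $p<2$ and $\delta>\max(\rho,1-\rho)$.
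\item For $\kappa\le n-2$, $\rho>0$ and $p\ne2$, it exceeds all the orders quoted above for general phases. For $\kappa=n-1$ it equals the best of them. In that case the boundedness is known, and what we add is its optimality for all $\rho$, $\delta$ and $p$.
\end{itemize}

The proof replaces the second dyadic decomposition of \cite{SSS} by a continuous partition of unity. Where the rank equals $\kappa$, we disintegrate Lebesgue measure along the affine level sets of the gradient. The conditional densities are polynomials, so they are smooth however irregularly the level sets vary. Near the points where the $\kappa\times\kappa$ minors of the Hessian vanish to infinite order, we do the same with approximate level sets of higher dimension, and this gains a power of the frequency.

The geometry of the exact level sets is classical. It goes back to S. S. Chern and R. Lashof \cite{CL} and to P. Hartman and L. Nirenberg \cite{HN}; see also D. Ferus \cite{Fe}. Lemma \ref{lem:flow} is a stable version of it. Disintegration along affine leaves is familiar from optimal transport \cite{CFM}, and polynomial approximation on small balls is used here in the spirit of Y. Yomdin \cite{Yo}.

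Section \ref{sec:prelim} contains the definitions and the results that we quote. In Section \ref{sec:red} the phase is put in a normal form. The partitions of unity are constructed in Section \ref{sec:dec} and give the kernel estimates of Section \ref{sec:ker}. The boundedness theorem is proved in Section \ref{sec:Lp}, and its sharpness in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, $1\le\kappa\le n-1$, $0\le\rho\le1$ and $0\le\delta<1$. The constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on the fixed parameters and on finitely many seminorms of the phase and the amplitude. We write $B_t:=B(0,t)$ and $\|\cdot\|_p$ for the norm of $L^p(\Rn)$.

Fix $\psi_0\in\mathcal C_c^\infty(B_2)$ with $\psi_0=1$ on $B_1$, and put $\psi_j(\xi):=\psi_0(2^{-j}\xi)-\psi_0(2^{1-j}\xi)$ for $j\ge1$. Fix also $0\le\vartheta\in\mathcal C_c^\infty(B_{1/4})$ with integral one, and put $\vartheta_h:=h^{-n}\vartheta(\cdot/h)$.

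\begin{defn}
The class $S^m_{\rho,\delta}(\Rn)$ consists of the smooth functions $a$ with
$|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le C_{\alpha,\beta}\langle\xi\rangle^{m-\rho|\alpha|+\delta|\beta|}$ for all $\alpha,\beta$, where $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$.
\end{defn}

\begin{defn}
A real function $\varphi\in\mathcal C^\infty(\Rn\times(\Rn\setminus\{0\}))$, positively homogeneous of degree one in $\xi$, belongs to $\Phi^2$ if $|\partial_\xi^\alpha\partial_x^\beta\varphi|\le C_{\alpha,\beta}|\xi|^{1-|\alpha|}$ for $|\alpha|+|\beta|\ge2$. It is \emph{strongly non-degenerate} (SND) if $\inf|\det\partial^2_{x\xi}\varphi|>0$.
\end{defn}

\begin{defn}\label{def:rank}
We say that $\varphi$ has \emph{rank at most $\kappa$ near $\supp a$} if there is $d_0>0$ such that \eqref{eq:rank} holds whenever $(x,\xi/|\xi|)$ is within distance $d_0$ of a point $(x',\xi'/|\xi'|)$ with $(x',\xi')\in\supp a$, $\xi'\ne0$.
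\end{defn}

We use two results of D. Dos Santos Ferreira and W. Staubach \cite[Theorems 2.7 and 1.18]{DS}.

\begin{Prop}\label{prop:DS}
Let $\varphi\in\Phi^2$ be SND and $a\in S^m_{\rho,\delta}(\Rn)$.
\begin{enumerate}
\item[(i)] If $m=m_2=-\frac n2(\delta-\rho)_+$, then $T^\varphi_a$ is bounded on $L^2(\Rn)$.
\item[(ii)] If $a$ has compact $\xi$-support, then $T_a^\varphi$ is bounded on $L^p(\Rn)$ for $1\le p\le\infty$.
\end{enumerate}
\end{Prop}

By the closed graph theorem, the norms are controlled by finitely many seminorms of $a$. We also use the atomic decomposition of the Hardy space $\mathscr H^1$, and the theorem of C. Fefferman and Stein \cite{FS} that an analytic family of operators can be interpolated between an $\mathscr H^1\to L^1$ bound and an $L^2$ bound. Finally, we need four elementary facts.
\begin{enumerate}
\item[(E1)] For polynomials of bounded degree, $u^{|\alpha|}|\partial^\alpha q(s)|$ is bounded by a constant times the average of $|q|$ over $B(s,u)$. Also, $\sup_B|q_1q_2|\approx\sup_B|q_1|\,\sup_B|q_2|$ for every ball $B$. Both follow by scaling and compactness.
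\item[(E2)] By Taylor's formula and the equivalence of norms on polynomials, if $B$ has radius $u$ and $|\alpha|<d$, then
$u^{|\alpha|}\sup_B|\partial^\alpha F|\lesssim\sup_{\frac14B}|F|+u^d\sup_B|\nabla^dF|$.
\item[(E3)] If $j\ge1$ and $g$ is real with $|g^{(j)}|\ge b$ on an interval, then $|g|\le t$ only on a subset of measure $O((t/b)^{1/j})$; see \cite{CCW}.
\item[(E4)] By Sobolev's inequality, the $L^2$-norm of $\zeta\mapsto\sup_{|\zeta'-\zeta|\le Cu}|g(\zeta')|$ is $\lesssim\sum_{|\alpha|\le n}u^{|\alpha|}\|\partial^\alpha g\|_2$.
\end{enumerate}

\section{Reduction of the phase}\label{sec:red}

Let $\varphi\in\Phi^2$ be SND, $1/2\le|\xi_0|\le2$ and $y\in\Rn$. We begin with the change of variables used in \cite{DS,CIS}. By Hadamard's theorem, $\mathbf t(x):=\nabla_\xi\varphi(x,\xi_0)$ is a diffeomorphism of $\Rn$, and the derivatives of positive order of $\mathbf t^{\pm1}$ are bounded. Set
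\begin{equation}\label{eq:normal}
\tilde\varphi(x,\xi):=\varphi(\mathbf t^{-1}(x+y),\xi)-y\cdot\xi=:x\cdot\xi+\theta(x,\xi).
\end{equation}
This is again an SND phase in $\Phi^2$. We have $\nabla_\xi\theta(x,\xi_0)=0$, and hence $\theta(x,\xi_0)=0$ by Euler's identity. So for $|\xi-\xi_0|\le1/4$ all derivatives of $\theta$ are bounded, and
\begin{equation}\label{eq:theta}
\partial_x^\beta\theta=O(|\xi-\xi_0|^2),\qquad\partial_x^\beta\nabla_\xi\theta=O(|\xi-\xi_0|),
\end{equation}
uniformly in $x$ and $y$. The next lemma is a case of H\"ormander's theorem on the equivalence of phase functions \cite{Ho}. We give his argument, since we need uniform bounds.

\begin{Lem}\label{lem:phase}
There are smooth maps $X(\xi)$ and $\eta(x,\xi)$ and a smooth real function $\phi(\eta)$, defined near $\xi_0$, $(0,\xi_0)$ and $\xi_0$ respectively, with the following properties.
\begin{enumerate}
\item[(i)] $X(\xi_0)=0$, and $x-X(\xi)=M(x,\xi)\nabla_\xi\tilde\varphi(x,\xi)$ for all $x\in\Rn$. The matrices $M^{\pm1}$ and all their derivatives are bounded.
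\item[(ii)] $\eta(0,\xi_0)=\xi_0$, $\partial_\xi\eta(0,\xi_0)=I$ and $\tilde\varphi(x,\xi)=x\cdot\eta(x,\xi)-\phi(\eta(x,\xi))$.
\item[(iii)] The map $\eta_0(\xi):=\eta(X(\xi),\xi)$ satisfies $D\eta_0(\xi_0)=I$, $\nabla\phi\circ\eta_0=X$ and
$\rank\nabla^2\phi(\eta_0(\xi))=\rank\partial^2_{\xi\xi}\tilde\varphi(X(\xi),\xi)$.
\end{enumerate}
The sizes of the neighbourhoods and the bounds for all derivatives are independent of $y$ and $\xi_0$.
\end{Lem}

\begin{proof}
Define $X$ by $\nabla_\xi\tilde\varphi(X(\xi),\xi)=0$, and put $w:=x-X(\xi)$. Then (i) holds with $M^{-1}=\int_0^1\partial_x\nabla_\xi\tilde\varphi(X+tw,\xi)\dd t$, which is close to $I$ by \eqref{eq:theta}.

Put $\eta_0(\xi):=\nabla_x\tilde\varphi(X(\xi),\xi)=\xi+O(|\xi-\xi_0|^2)$, and define $\phi$ by $\phi\circ\eta_0=X\cdot\eta_0$. Euler's identity gives $\tilde\varphi(X(\xi),\xi)=0$, so $\eta_0\cdot\mathrm dX=0$. Hence $\nabla\phi\circ\eta_0=X$. Differentiating this and using $DX=-M\partial^2_{\xi\xi}\tilde\varphi$ at $x=X(\xi)$, we obtain the equality of the ranks.

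By Taylor's formula, $\tilde\varphi=w\cdot\eta_0+w\cdot B(x,\xi)w$, where $B$ is smooth and $B(x,\xi_0)=0$. We look for $\eta=\eta_0+Ww$ with a matrix $W$. Then
\begin{gather*}
x\cdot\eta-\phi(\eta)=w\cdot\eta_0+w\cdot(W-W^TQW)w,\\
Q:=\int_0^1(1-t)\nabla^2\phi(\eta_0+tWw)\dd t.
\end{gather*}
The equation $W-W^TQW=B$ holds at $(x,\xi,W)=(0,\xi_0,0)$, and its derivative in $W$ at that point is the identity. The implicit function theorem gives $W(x,\xi)$ with uniform bounds, and (ii) follows.
\end{proof}

\section{Decomposition of the frequency space}\label{sec:dec}

In this section and the next, $\phi$ is a smooth real function on $B_4$ whose Hessian $H$ has rank at most $\kappa$. No homogeneity is assumed. The derivatives of $\phi$ of order at least two are assumed bounded, and each constant depends on $\phi$ only through finitely many of these bounds.

Let $e_k$ be the $k$-th elementary symmetric function of the eigenvalues of $H^2$. Thus $e_0=1$, and $e_k>0$ exactly where $\rank H\ge k$. Set
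\[
U:=\{e_\kappa>0\},\qquad Z:=\{\zeta\in B_4:\ \partial^\alpha e_\kappa(\zeta)=0\text{ for all }\alpha\}.
\]
The set $B_4\setminus(U\cup Z)$ lies in countably many hypersurfaces, so it has measure zero. The set $Z$ may have positive measure.

\begin{defn}
Let $0<h\le r\le1$, and let $V$ be a subspace of dimension $n-k$. A \emph{$(k,h,r)$-plate} is an ellipsoid $P=\zeta_P+A_P(B_1)$, where $A_P$ is multiplication by $r$ on $V$ and by $h$ on $V^\perp$. We write $\partial_v$ and $\partial_w$ for derivatives in orthonormal coordinates of $V$ and $V^\perp$. The plate is \emph{flat} if
\[
\phi_P(y):=h^{-2}\big(\phi(\zeta_P+A_Py)-\phi(\zeta_P)-\nabla\phi(\zeta_P)\cdot A_Py\big)
\]
and each of its derivatives is $O(1)$ on $B_1$.
\end{defn}

\subsection{The flow along the approximate kernel}

Define $N_{-1}:=0$ and $N_k:=e_kI-H^2N_{k-1}$. On the $i$-th eigenvector of $H$, the matrix $N_k$ acts as the $k$-th elementary symmetric function of the eigenvalues of $H^2$ with the $i$-th one omitted. Fix $k$, and on $\{e_k>0\}$ put $\Pi:=N_k/e_k$ and $\Gamma:=HN_{k-1}/e_k$. All these matrices are symmetric and commute, and
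\begin{equation}\label{eq:algebra}
\begin{gathered}
0\le\Pi\le I,\qquad\tr\Pi=n-k,\qquad I-\Pi=\Gamma H,\\
\|HN_k\|^2\le e_ke_{k+1},\qquad\partial\log e_k=2\tr(\Gamma\,\partial H).
\end{gathered}
\end{equation}
Where $\rank H=k$, the matrix $\Pi$ is the orthogonal projection onto $\ker H$.

For $s\in\Rn$, let $\Theta_s$ be the time-one flow of the vector field $\vf=\Pi s$ on $\{e_k>0\}$. It is injective on its domain, and its inverse is $\Theta_{-s}$. Put
\[
J_\zeta(s):=\det(I+D\vf(\zeta)).
\]
This is a polynomial in $s$ of degree at most $n$, and $J_\zeta(0)=1$.

\begin{Lem}\label{lem:flow}
There are $n_0=n_0(n)\ge2$ and $t_0>0$ with the following property. Let $B(\zeta_0,4r)\subset B_4$, $0<t\le t_0$ and $\|HN_k\|_{\mathcal C^2(B(\zeta_0,4r))}\le\tau\le t^{n_0}$. If $\zeta\in B(\zeta_0,2r)$, $e_k(\zeta)\ge t$ and $|s|\le2r$, then $\Theta_s\zeta$ is defined, the quantities
\begin{equation}\label{eq:flow1}
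|\Theta_s\zeta-\zeta-\Pi(\zeta)s|,\qquad|\nabla\phi(\Theta_s\zeta)-\nabla\phi(\zeta)|,\qquad|\det D\Theta_s(\zeta)-J_\zeta(s)|
\end{equation}
are at most $\tau t^{-n_0}$, and
\begin{equation}\label{eq:flow2}
\frac12\le\frac{e_k(\Theta_s\zeta)}{e_k(\zeta)}\,\big(\det D\Theta_s(\zeta)\big)^2\le2.
\end{equation}
\end{Lem}

\begin{proof}
In this proof the exponents $C$ depend only on $n$. Write $F\equiv0$ if $|F|+|\nabla F|\lesssim\tau e_k^{-C}$ on $B(\zeta_0,4r)\cap\{e_k>0\}$. Then $H\Pi\equiv0$ and $\nabla(H\Pi)\equiv0$. Differentiating $H\vf$ and using the symmetry of the third derivatives of $\phi$, we get
\begin{equation}\label{eq:riccati}
\partial_\vf H+H\,D\vf\equiv0.
\end{equation}
Transposing and multiplying by $\Pi$ on the right gives $(\partial_\vf H)\Pi\equiv0$, and therefore $H\partial_\vf\Pi\equiv0$. By \eqref{eq:algebra}, $(I-\Pi)\partial_\vf\Pi\equiv0$, and by transposition $(\partial_\vf\Pi)(I-\Pi)\equiv0$. Differentiating $\Pi(I-\Pi)=\Gamma H\Pi$ now shows that $\Pi\,\partial_\vf\Pi\equiv0$. Hence
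\[
\partial_\vf\Pi\equiv0
\]
for every $s$ with $|s|\le2$. It follows that $F:=\partial_\vf\vf\equiv0$. It also follows that $(D\vf)\Pi\equiv0$, because the columns of this matrix are the derivatives of $\Pi s$ along the columns of $\Pi$. Thus \eqref{eq:algebra} and \eqref{eq:riccati} give
\begin{equation}\label{eq:logek}
\partial_\vf\log e_k\equiv-2\tr\big((I-\Pi)D\vf\big)\equiv-2\dv\vf.
\end{equation}

Let $\gamma(u)$, $0\le u\le1$, be the integral curve starting at $\zeta$, and let $Y(u)$ be the differential at $\zeta$ of the time-$u$ flow. Since $|\vf|\le2r$, the curve stays in a compact subset of $B(\zeta_0,4r)$. We have
\[
\gamma''=F(\gamma),\qquad Y''=DF(\gamma)Y,\qquad(\nabla\phi\circ\gamma)'=(H\vf)(\gamma),
\]
with $Y(0)=I$ and $Y'(0)=D\vf(\zeta)=O(t^{-2})$. Take $n_0$ large and $t_0$ small. As long as $e_k(\gamma)\ge t^{4n+2}$, these equations give $Y=O(t^{-2})$, and they show that
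\[
\gamma(u)-\zeta-u\vf(\zeta),\qquad Y(u)-I-uD\vf(\zeta),\qquad\nabla\phi(\gamma(u))-\nabla\phi(\zeta)
\]
are $O(\tau t^{-C})$. By \eqref{eq:logek} and Liouville's formula, the derivative of $\log(e_k(\gamma)(\det Y)^2)$ is $O(\tau t^{-C})$ as well. So \eqref{eq:flow2} holds up to that time, and it implies $e_k(\gamma)\gtrsim t^{4n+1}$. For small $t_0$ the value $t^{4n+2}$ is therefore never reached, and all the estimates hold up to $u=1$.
\end{proof}

\subsection{The set of maximal rank}

\begin{Prop}\label{prop:exact}
Let $0<h\le1$ and $R\ge1$. There are a family of flat $(\kappa,h,1)$-plates $P$, a measure $\mu$ on this family of mass $O(h^{-\kappa})$, smooth functions $\chi_P$, and functions $0\le W_P\lesssim\one_P$, such that
\begin{enumerate}
\item[(i)] $\int\chi_P\dd\mu=\one_U*\vartheta_h$ on $B_1$;
\item[(ii)] $|\partial_v^\alpha\partial_w^\beta\chi_P|\lesssim R^{|\alpha|}h^{-|\beta|}W_P$;
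\item[(iii)] the average of $\int W_P\dd\mu$ over any ball of radius $1/R$ is $O(1)$.
\end{enumerate}
Every point of $U\cap B_2$ is the centre of one of the plates.
\end{Prop}

\begin{proof}
Since $e_{\kappa+1}=0$, Lemma \ref{lem:flow} applies with $k=\kappa$, $\zeta_0=0$, $r=1$, $\tau=0$ and arbitrarily small $t$. So for $\zeta\in U':=U\cap B_2$ and $|s|\le2$,
\[
\Theta_s\zeta=\zeta+\Pi(\zeta)s,\qquad\nabla\phi(\Theta_s\zeta)=\nabla\phi(\zeta),\qquad\det D\Theta_s(\zeta)=J_\zeta(s)>0.
\]
Consequently, for $g\ge0$,
\begin{equation}\label{eq:cov}
\int_{U'}g(\Theta_s\zeta)\,J_\zeta(s)\dd\zeta\le\int_Ug.
\end{equation}
Equality holds if $\supp g\subset B_{3/2}$ and $|s|\le1/4$, because then $\Theta_{-s}(U\cap B_{3/2})\subset U'$.

To $\zeta\in U'$ we attach the plate $P$ with centre $\zeta$ and $V=\ker H(\zeta)$. It is flat, since for $v\in V$ and $w\in V^\perp$
\[
\phi_P(v+w)=\int_0^1(1-t)\,w\cdot H(\zeta+v+thw)w\dd t.
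\]
Put $\bar J_\zeta:=\sup_{|s|\le2}J_\zeta(s)$, $\mathrm d\mu:=h^{-\kappa}\bar J_\zeta\dd\zeta$ and
\[
\chi_P(\xi):=\frac{h^\kappa}{\bar J_\zeta}\int\vartheta_h(\xi-\zeta-\Pi(\zeta)s)\,J_\zeta(s)\,\vartheta(s)\dd s.
\]
As $J_\zeta$ is a polynomial of degree at most $n$, we have $\bar J_\zeta\lesssim\int_{B_2}J_\zeta$. So \eqref{eq:cov} gives the bound for the mass of $\mu$, and the case of equality gives (i).

Let $u:=1/R$, let $J^u_\zeta(s)$ be the average of $J_\zeta$ over $B(s,u)$, and set
\[
W_P(\xi):=\frac{h^{\kappa-n}}{\bar J_\zeta}\int_{B_{1/4}}\one_{\{|\xi-\Theta_s\zeta|\le h/4\}}\,J^u_\zeta(s)\dd s.
\]
The set of contributing $s$ has measure $O(h^{n-\kappa})$, and it is empty if $\xi\notin P$. So $W_P\lesssim\one_P$. In $\chi_P$, the derivatives $\partial_v$ can be moved onto $J_\zeta\vartheta$ by integration by parts in $s$, and then (E1) gives (ii). Finally, the average of $\int W_P\dd\mu$ over $B(\xi_1,u)$ is
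\[
\lesssim(h+u)^{-n}\sup_{|s|\le2}\int_{U'}\one_{\{|\Theta_s\zeta-\xi_1|\le h+2u\}}\,J_\zeta(s)\dd\zeta,
\]
which is $O(1)$ by \eqref{eq:cov}.
\end{proof}

\subsection{The degenerate set}

Near $Z$ we use plates that are slightly shorter, but have fewer thin directions.

\begin{Prop}\label{prop:degenerate}
Given integers $d,N\ge1$, there is $r_0>0$ with the following property. Let $0<r\le r_0$, $h=r^d$, $\zeta_0\in B_2$ and $\dist(\zeta_0,Z)\le100r$. Then there are an integer $0\le k<\kappa$, a family of $(k,h,r)$-plates with centres in $B(\zeta_0,2r)$, a measure $\mu$ on this family of mass $O(h^{-k})$, and functions $\chi_P$, such that
\begin{enumerate}
\item[(i)] $1=\int\chi_P\dd\mu+E$ on $B(\zeta_0,r)$, where $\|E\|_{\mathcal C^N(B(\zeta_0,r))}\lesssim h^N$;
\item[(ii)] the functions $\phi_P(y)$ and $\chi_P(\zeta_P+A_Py)$ and each of their derivatives are $O(1)$ on $B_4$, and the second function vanishes for $|y|\ge1/2$;
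\item[(iii)] $\int\one_P\dd\mu\lesssim1$.
\end{enumerate}
The constants may depend on $d$ and $N$.
\end{Prop}

\begin{proof}
Throughout, $r_0$ is small in terms of all the exponents that we choose.

\step{Step 1 -- Choice of $k$}
Suppose that $\sup_{B(\zeta_0,4r)}e_k\ge r^l$ for an integer $l\ge1$. By Taylor's formula, at each point of $B(\zeta_0,2r)$ some directional derivative of $e_k$ of order at most $l$ has modulus $\gtrsim r^l$. This persists on a ball of radius $\approx r^l$ about the point. Covering by $O(r^{-nl})$ such balls and using (E3), we find an integer $l'=l'(l,d,N)$ such that $t:=r^{l'}$ satisfies
\begin{equation}\label{eq:sublevel}
t\le h^{2N+n+1},\qquad|\{\zeta\in B(\zeta_0,2r):e_k(\zeta)<t/r\}|\le h^{2N+n}.
\end{equation}
Suppose also that $\sup_{B(\zeta_0,4r)}e_{k+1}<r^{l''}$, with $l''\ge6$. Then $HN_k=O(r^{l''/2})$ by \eqref{eq:algebra}, and (E2) with $u=r^{l''/6}$ gives
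$\tau:=\|HN_k\|_{\mathcal C^2(B(\zeta_0,4r))}\lesssim r^{l''/6}$. We fix the integer $l''=l''(l,d,N)$ so large that
\begin{equation}\label{eq:eps}
\eps:=\tau t^{-n_0}\le t^{4n+2}.
\end{equation}

Now define $l_0:=1$ and $l_{i+1}:=l''(l_i,d,N)$. We have $e_0\ge r^{l_0}$. Since $\zeta_0$ is within $100r$ of $Z$, we also have $\sup_{B(\zeta_0,4r)}e_\kappa<r^{l_\kappa}$. So for some $k<\kappa$ both suppositions hold with $l=l_k$. We fix this $k$ and the corresponding $t$, and put
\[
\mathcal G:=\{\zeta\in B(\zeta_0,2r):e_k(\zeta)>t\}.
\]
Lemma \ref{lem:flow} applies on $\mathcal G$, and the quantities \eqref{eq:flow1} are at most $\eps$. Moreover $\Pi-\Pi^2=\Gamma H\Pi=O(\eps)$ and $\tr\Pi=n-k$. Hence the spectral projection $\Pi'(\zeta)$ of $\Pi(\zeta)$ for the eigenvalues above $1/2$ has rank $n-k$, and $\Pi-\Pi'=O(\eps)$ on $\mathcal G$.

\step{Step 2 -- Bounds for the Jacobian}
We claim that for $\zeta\in\mathcal G$ and $|s|\le2r$,
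\begin{equation}\label{eq:J1}
J_\zeta(s)\approx1,\qquad\det D\Theta_s(\zeta)\approx1,\qquad e_k(\Theta_s\zeta)\approx e_k(\zeta).
\end{equation}
Let $q$ be the Taylor polynomial of degree $(4n+2)l'$ at $s=0$ of the function $e_k(\zeta+\Pi(\zeta)s)/e_k(\zeta)$. Then $q(s)$ differs from $e_k(\Theta_s\zeta)/e_k(\zeta)$ by $O(t^{4n+1})$. Since $J_\zeta=O(t^{-2n})$, it follows from \eqref{eq:flow1}, \eqref{eq:flow2} and \eqref{eq:eps} that
\[
1/3\le q(s)J_\zeta(s)^2\le3,\qquad|s|\le2r.
\]
By (E1), $\sup|q|\,(\sup|J_\zeta|)^2\lesssim1$ on this ball. Both suprema are at least one, because $q(0)=J_\zeta(0)=1$. So both are $O(1)$. The lower bound for $qJ_\zeta^2$ then gives $J_\zeta\gtrsim1$, and \eqref{eq:J1} follows.

Applying \eqref{eq:J1} to $\Theta_{-s}$, we see that
\begin{equation}\label{eq:onto}
\Theta_s(\mathcal G)\supset\{\xi\in B(\zeta_0,3r/2):e_k(\xi)\ge t/r\},\qquad|s|\le r/4.
\end{equation}

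\step{Step 3 -- The partition of unity}
To $\zeta\in\mathcal G$ we attach the $(k,h,r)$-plate $P$ with centre $\zeta$ whose subspace $V$ is the range of $\Pi'(\zeta)$. Put $\mathrm d\mu:=h^{-k}r^{k-n}\dd\zeta$, which has mass $O(h^{-k})$, and
\[
\chi_P(\xi):=h^kr^{n-k}\int\vartheta_h(\xi-\zeta-\Pi'(\zeta)s)\,J_\zeta(s)\,\vartheta_r(s)\dd s.
\]
The contributing $s$ form a set of measure $O(h^{n-k}r^k)$, and $\partial^\alpha J_\zeta=O(r^{-|\alpha|})$ by \eqref{eq:J1} and (E1). Moving $\partial_v$ onto $J_\zeta\vartheta_r$ as before, we obtain (ii) for $\chi_P$.

By \eqref{eq:flow1}, $\nabla\phi(\zeta+v)-\nabla\phi(\zeta)=O(\eps)=O(h^2)$ for $v\in V$, $|v|\le r$. Hence $\phi_P=O(1)$ on $B_1$. The derivatives of $\phi_P$ of order $j\ge2d$ are $O(h^{-2}r^j)=O(1)$ on $B_4$. So (E2) gives (ii) for $\phi_P$.

In $\int\chi_P\dd\mu$, replace $\zeta+\Pi'(\zeta)s$ by $\Theta_s\zeta$ and $J_\zeta(s)$ by $\det D\Theta_s(\zeta)$. The error is $O(\eps h^{-n-N-1})$ in $\mathcal C^N$, and the result is
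\[
\int(\one_{\Theta_s(\mathcal G)}*\vartheta_h)(\xi)\,\vartheta_r(s)\dd s.
\]
By \eqref{eq:sublevel} and \eqref{eq:onto}, this is $1+O(h^N)$ in $\mathcal C^N(B(\zeta_0,r))$. This proves (i).

If $\xi$ lies in the plate with centre $\zeta$, then $|\Theta_s\zeta-\xi|\le2h$ for a set of $s\in B_{2r}$ of measure $\gtrsim h^{n-k}r^k$. For each fixed $s$, this inequality holds for a set of $\zeta\in\mathcal G$ of measure $O(h^n)$, by \eqref{eq:J1}. By Fubini's theorem, the centres of the plates containing $\xi$ form a set of measure $O(h^kr^{n-k})$. This proves (iii).
\end{proof}

\begin{Cor}\label{cor:entropy}
For $0<h\le1$, the set $\nabla\phi(B_1)$ can be covered by $O(h^{-\kappa})$ balls of radius $h$.
\end{Cor}

\begin{proof}
We may assume that $h$ is small. Every point of $(U\cup Z)\cap B_1$ lies in a flat plate of thickness $h$ and measure $\gtrsim h^\kappa$. For $U$ this is Proposition \ref{prop:exact}, and for $Z$ it is Proposition \ref{prop:degenerate} with $d=n$. On such a plate $\nabla\phi$ varies by $O(h)$. So for large $C$, points with $Ch$-separated gradients have disjoint plates, and there are $O(h^{-\kappa})$ of them. Since $U\cup Z$ is dense, the claim follows.
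\end{proof}

\section{Kernel estimates}\label{sec:ker}

We now estimate the $L^1$-norm of
\[
K_\lambda[\phi,\sigma](z):=\int e^{i(z\cdot\zeta-\lambda\phi(\zeta))}\,\sigma(z,\zeta)\dd\zeta.
\]
We write $\sigma\in\mathcal A(R,\ell,G)$ if $\sigma$ is smooth, vanishes for $\zeta$ outside a compact subset of $B_1$, and satisfies
\[
|\partial_\zeta^\alpha\partial_z^\beta\sigma(z,\zeta)|\lesssim R^{|\alpha|}\ell^{|\beta|}G(\zeta),\qquad|\alpha|,|\beta|\le4n.
\]
Given $2\le R\le\lambda$ and $0\le\ell\le1$, put
\begin{gather}
L:=\max(\ell,1/R),\qquad h:=\max(\lambda^{-1/2},R/\lambda),\qquad G^*(\zeta):=\sup_{|\zeta'-\zeta|<1/R}G(\zeta'),\notag\\
\Lambda_k:=\big(RL^{1/2}\big)^{n-k}\big(\lambda h\min(1,L/h)^{1/2}\big)^k.\label{eq:Lambda}
\end{gather}
Then $\Lambda_0\ge1$ and
\begin{equation}\label{eq:ratio}
\frac{\Lambda_k}{\Lambda_{k-1}}=\frac{\lambda h}R\max(h,L)^{-1/2}\ge1.
\end{equation}
We also note that
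\begin{equation}\label{eq:simple}
\Lambda_\kappa=R^{(n-\kappa)/2}\lambda^{\kappa/2}\qquad\text{if }\ell\le1/R.
\end{equation}

\begin{Lem}\label{lem:basic}
Let $V$ have dimension $n-k$, and let $R_2\ge R_1\ge1/L$. Suppose that $g$ vanishes outside a bounded set $P$, and that
\[
|\partial_z^\gamma\partial_v^\alpha\partial_w^\beta\sigma(z,\zeta)|\le L^{|\gamma|}R_1^{|\alpha|}R_2^{|\beta|}g(\zeta),\qquad|\gamma|\le4n,\quad|\alpha|+|\beta|\le4n.
\]
Then, with the supremum taken over all cubes $Q$ of side $L$,
\[
\Big\|\int e^{iz\cdot\zeta}\sigma(z,\zeta)\dd\zeta\Big\|_{L^1_z}\lesssim R_1^{n-k}R_2^k\,\sup_Q|Q\cap P|^{1/2}\,\|g\|_2.
\]
\end{Lem}

\begin{proof}
Take $\chi\in\mathcal C_c^\infty(\Rn)$ whose integer translates sum to one. The integral equals $K(z)=\sum_{\nu\in\Z^n}e^{iLz\cdot\nu}k_\nu(z)$, where
\[
k_\nu(z):=\int e^{iz\cdot(\zeta-L\nu)}\chi(\zeta/L-\nu)\,\sigma(z,\zeta)\dd\zeta.
\]
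Let $\omega(z):=1+R_1^{-2}|z_V|^2+R_2^{-2}|z_{V^\perp}|^2$, and let $g_\nu$ be the integral of $g$ over the support of $\chi(\cdot/L-\nu)$. Integration by parts with $(1-R_1^{-2}\Delta_v-R_2^{-2}\Delta_w)^{2n}$ gives
$|\partial^\gamma(\omega^nk_\nu)|\lesssim L^{|\gamma|}\omega^{-n}g_\nu$ for $|\gamma|\le2n$. Expanding the square and integrating by parts in $z$, we get
\[
\|\omega^nK\|_2^2\lesssim\|\omega^{-n}\|_2^2\sum_{\nu,\nu'}\langle\nu-\nu'\rangle^{-2n}g_\nu g_{\nu'}\lesssim\|\omega^{-n}\|_2^2\,\sup_Q|Q\cap P|\,\|g\|_2^2.
\]
Since $\|\omega^{-n}\|_2^2\approx R_1^{n-k}R_2^k$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Subtracting an affine function from $\phi$ only translates $z$ and multiplies the kernel by a unimodular constant. So the lemma with $R_1=R_2=\lambda$ gives, without any rank assumption,
\begin{equation}\label{eq:trivial}
\|K_\lambda[\phi,\sigma]\|_1\lesssim\lambda^nL^{n/2}\|G\|_2,\qquad\sigma\in\mathcal A(R,\ell,G).
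\end{equation}

Next, let $P$ be a flat $(k,h,r)$-plate. Let $\chi_P$ be supported in $P$ and satisfy $|\partial_v^\alpha\partial_w^\beta\chi_P|\lesssim(R/r)^{|\alpha|}h^{-|\beta|}W$. On $P$, the function $\lambda\phi$ is affine up to the term $\lambda h^2\phi_P(A_P^{-1}(\zeta-\zeta_P))$, whose exponential we absorb into the amplitude. Since $1\le\lambda h^2\le R\le\lambda h$, the lemma applies with $R_1=R/r$ and $R_2=\lambda h/r$. As $|Q\cap P|\lesssim L^{n-k}\min(h,L)^k$, we obtain
\begin{equation}\label{eq:plate}
\|K_\lambda[\phi,\chi_P\sigma]\|_1\lesssim r^{-n}\Lambda_k\,h^{k/2}\,\|GW\|_{L^2(P)},\qquad\sigma\in\mathcal A(R,\ell,G).
\end{equation}

\begin{Lem}\label{lem:regular}
Let $\sigma\in\mathcal A(R,\ell,G)$. If $\rank H=\kappa$ almost everywhere in the $h$-neighbourhood of the $\zeta$-support of $\sigma$, then $\|K_\lambda[\phi,\sigma]\|_1\lesssim\Lambda_\kappa\|G^*\|_2$.
\end{Lem}

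\begin{proof}
Proposition \ref{prop:exact} gives $\sigma=\int\chi_P\sigma\dd\mu$. By \eqref{eq:plate}, the Cauchy--Schwarz inequality and $W_P^2\lesssim W_P$,
\[
\|K_\lambda[\phi,\sigma]\|_1\lesssim\Lambda_\kappa\Big(\int G(\zeta)^2\int W_P(\zeta)\dd\mu\dd\zeta\Big)^{1/2}.
\]
Now $G(\zeta)^2$ is at most the average of $(G^*)^2$ over $B(\zeta,1/R)$. We conclude by Fubini's theorem and Proposition \ref{prop:exact}(iii).
\end{proof}

The main estimate removes the assumption that the rank is maximal almost everywhere.

\begin{Th}\label{thm:kernel}
Let $0<c\le1/4$, $2\le R\le\lambda^{1-c}$ and $0\le\ell\le\lambda^{-2c}$. If $\rank\nabla^2\phi\le\kappa$ on $B_4$ and $\sigma\in\mathcal A(R,\ell,G)$, then
\[
\|K_\lambda[\phi,\sigma]\|_1\lesssim_c\Lambda_\kappa\|G^*\|_2.
\]
\end{Th}

\begin{Rem}
In particular, for $\chi\in\mathcal C_c^\infty(B_1)$, the Fourier transform of $\chi e^{i\lambda\phi}$ has $L^1$-norm $O(\lambda^{\kappa/2})$ as $\lambda\to\infty$. By dilation, $B_1$ and $B_4$ may be replaced by any ball of fixed radius and its fourfold dilate, both here and in Corollary \ref{cor:entropy}.
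\end{Rem}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
By \eqref{eq:trivial} and Lemma \ref{lem:regular}, we may assume that $\lambda$ is large and $Z\neq\emptyset$. We have $\lambda^{-1/2}\le h\le\lambda^{-c}$. If $R\ge\lambda^c$ then $L\le\lambda^{-c}$, and otherwise $\lambda h/R\ge\lambda^{1/4}$. In both cases \eqref{eq:ratio} gives
\begin{equation}\label{eq:gain}
\Lambda_k\le\lambda^{-c/2}\Lambda_\kappa,\qquad k<\kappa.
\end{equation}
Fix an integer $d\ge6n/c$ and put $r_*:=h^{1/d}$, so that $r_*^{-6n}\le\lambda^{c/2}$. Let $\chi_Z$ equal one where $\dist(\cdot,Z)\le r_*$, vanish where $\dist(\cdot,Z)\ge2r_*$, and satisfy $\partial^\alpha\chi_Z=O(r_*^{-|\alpha|})$.

\step{Step 1 -- Near $Z$}
The amplitude $\chi_Z\sigma$ is a sum of $O(r_*^{-n})$ pieces in $\mathcal A(R,\ell,r_*^{-4n}G)$, each supported in a ball of radius $r_*$ whose centre is within $3r_*$ of $Z$. To each piece we apply Proposition \ref{prop:degenerate} with an integer $N\ge n/c\ge4n$. The Cauchy--Schwarz inequality gives $\int\|G\|_{L^2(P)}\dd\mu\lesssim h^{-k/2}\|G\|_2$. So by \eqref{eq:plate} the plates contribute $O(r_*^{-5n}\Lambda_k\|G\|_2)$. By \eqref{eq:trivial} and $\lambda^nh^N\le1$, the error $E$ contributes $O(r_*^{-4n}\|G\|_2)$. Summing over the pieces and using \eqref{eq:gain}, we get
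\[
\|K_\lambda[\phi,\chi_Z\sigma]\|_1\lesssim r_*^{-6n}\lambda^{-c/2}\Lambda_\kappa\|G\|_2\le\Lambda_\kappa\|G\|_2.
\]

\step{Step 2 -- Away from $Z$, when $R\ge\lambda^c$}
Here $1/r_*\le R$, so $(1-\chi_Z)\sigma\in\mathcal A(R,\ell,G)$. Since $r_*>h$, Lemma \ref{lem:regular} applies to this amplitude.

\step{Step 3 -- Away from $Z$, when $R<\lambda^c$}
Now $\ell\le1/R$, so \eqref{eq:simple} holds. A Whitney partition of unity gives
\[
(1-\chi_Z)\sigma=\sigma_0+\sum_i\chi_i\sigma.
\]
Here $\sigma_0\in\mathcal A(R,\ell,G)$ is supported at distance $\gtrsim1$ from $Z$, so Lemma \ref{lem:regular} covers it. Each $\chi_i$ is supported in a ball $B(\zeta_i,r_i)$ and satisfies $\partial^\alpha\chi_i=O(r_i^{-|\alpha|})$. The radii are dyadic, $r_*\lesssim r_i\le r_0$, and $10r_i\le\dist(\zeta_i,Z)\le100r_i$. There are $O(r^{-n})$ balls of radius $r$. The constant $r_0$ is the one in Proposition \ref{prop:degenerate} for the parameters $2n+1$ and $4n$. It suffices to prove that
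\begin{equation}\label{eq:whitney}
\|K_\lambda[\phi,\chi_i\sigma]\|_1\lesssim r_i^{n+1}\Lambda_\kappa\|G^*\|_2.
\end{equation}

Write $r=r_i$, and apply Proposition \ref{prop:degenerate} on $B(\zeta_i,r)$ with thickness $h':=r^{2n+1}$ and $N=4n$. Note that $h'\ge\lambda^{-c}$. The term $E\chi_i\sigma$ belongs to $\mathcal A(R,\ell,(h'/r)^{4n}G)$, so it satisfies \eqref{eq:whitney} by Lemma \ref{lem:regular}.

For a plate $P$, substitute $\zeta=\zeta_P+A_Py$ and $z'=A_P(z-\lambda\nabla\phi(\zeta_P))$. Then
\[
\|K_\lambda[\phi,\chi_P\chi_i\sigma]\|_1=\|K_{\lambda'}[\phi_P,\sigma']\|_1,\qquad\lambda':=\lambda h'^2\ge R,
\]
where $\sigma'$ is $\chi_P\chi_i\sigma$ in the new variables. Since $\|A_P\|\le r$ and $\ell\|A_P^{-1}\|\le\lambda^{-c}\le1/R$, we have
\[
\sigma'\in\mathcal A(R,1/R,G'),\qquad G'(y):=G(\zeta_P+A_Py)\one_{B_{1/2}}(y).
\]
As $R\ge2$, we have $\|(G')^*\|_2\lesssim|P|^{-1/2}\|G^*\|_{L^2(P)}$. The fourfold dilate of $P$ lies in $B(\zeta_i,6r)$ and so misses $Z$. Therefore the Hessian of $\phi_P$ has rank at most $\kappa$ on $B_4$, with equality almost everywhere, and its derivatives are bounded there. Lemma \ref{lem:regular} for $\phi_P$ and \eqref{eq:simple} give
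\[
\|K_{\lambda'}[\phi_P,\sigma']\|_1\lesssim h'^\kappa\Lambda_\kappa\,|P|^{-1/2}\|G^*\|_{L^2(P)}.
\]
We integrate this with respect to $\mu$. Since $|P|\gtrsim h'^kr^n$ and $\int\|G^*\|_{L^2(P)}\dd\mu\lesssim h'^{-k/2}\|G^*\|_2$, the result is $O(h'^{\kappa-k}r^{-n/2}\Lambda_\kappa\|G^*\|_2)$. As $k<\kappa$, this proves \eqref{eq:whitney}.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-results}\label{sec:Lp}

\subsection{Estimates at a single frequency}

Let $\varphi\in\Phi^2$ be SND and have rank at most $\kappa$ near $\supp a$. Put $\lambda:=2^j$ and $T_j:=T^\varphi_{a\psi_j}$. Fix $\eps>0$ such that $4\eps$ is smaller than each of the numbers $1-\delta$, $\rho$, $1-\rho$ that is non-zero. As in \cite{ZL}, we shall work directly with the Fourier transform of an atom.

\begin{Prop}\label{prop:single}
Let $j$ be large and $1\le S\le\lambda^\eps$. Let $f\in L^2(\Rn)$ be supported in a ball $B(y,S/\lambda)$, and put $[f]:=\min(\|f\|_1,\lambda^{-n/2}\|f\|_2)$.
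\begin{enumerate}
\item[(i)] If $a\in S^{m_\infty}_{\rho,\delta}(\Rn)$, then $\|T_j^*f\|_1\lesssim S^{(n-1)/2}[f]$.
\item[(ii)] If $a\in S^{m_1}_{\rho,\delta}(\Rn)$, then $\|T_jf\|_1\lesssim S^{(n-1)/2}[f]$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $R:=\max(2,S,\lambda^{1-\rho})$. Thus $R=\lambda^{1-\rho}$ if $\rho<1$, and $R\approx S$ if $\rho=1$. Since $\kappa\ge1$,
\begin{equation}\label{eq:RS}
R^{(n-\kappa)/2}\lambda^{\kappa/2}\lesssim S^{(n-1)/2}\lambda^{-m_\infty}.
\end{equation}

\step{Step 1 -- The adjoint}
Up to a constant factor, $\|T_j^*f\|_1$ equals $\|K_\lambda[\varphi(y,\cdot),\sigma]\|_1$, where
\[
\sigma(\xi):=\int e^{-i\lambda(\varphi(x,\xi)-\varphi(y,\xi))}\,\overline{(a\psi_j)(x,\lambda\xi)}\,f(x)\dd x.
\]
For $|x-y|\le2S/\lambda$, the $\xi$-derivatives of $\lambda(\varphi(x,\xi)-\varphi(y,\xi))$ are $O(S)$, and their $x$-derivatives are $O(\lambda)$. Also $\lambda^\delta\le\lambda/S$. Hence
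\[
R^{-|\alpha|}\partial^\alpha\sigma(\xi)=e^{i\lambda\varphi(y,\xi)}\int e^{-i\lambda\varphi(x,\xi)}A_\alpha(x,\xi)f(x)\dd x,
\]
where $|\partial_x^\beta A_\alpha|\lesssim\lambda^{m_\infty}(\lambda/S)^{|\beta|}$ on that ball. After a cut-off in $x$, we expand in a Fourier series: on $\supp f$,
\[
A_\alpha(x,\xi)=\sum_{\nu\in\Z^n}A_{\alpha,\nu}(\xi)\,e^{i\lambda\nu\cdot x/S},\qquad\sum_\nu\|A_{\alpha,\nu}\|_\infty\lesssim\lambda^{m_\infty}.
\]
Proposition \ref{prop:DS}(i), for amplitudes in $S^0_{1,0}$, shows that $\int e^{-i\lambda\varphi(x,\xi)}g(x)\dd x$ has norm $O(\lambda^{-n/2}\|g\|_2)$ in $L^2(\{1/2\le|\xi|\le2\})$. It is also bounded pointwise by $\|g\|_1$. Therefore $\|\partial^\alpha\sigma\|_2\lesssim R^{|\alpha|}\lambda^{m_\infty}[f]$. By (E4), the function $G:=\sum_{|\alpha|\le4n}R^{-|\alpha|}|\partial^\alpha\sigma|$ satisfies $\|G^*\|_2\lesssim\lambda^{m_\infty}[f]$.

Split $\sigma$ into finitely many pieces supported in balls of small fixed radius. If a piece is non-zero, then by Definition \ref{def:rank} the Hessian of $\varphi(y,\cdot)$ has rank at most $\kappa$ on the fourfold dilate of its ball. For $\rho>0$ we apply Theorem \ref{thm:kernel} with $\ell=0$ and $c=\eps$, and (i) follows from \eqref{eq:simple} and \eqref{eq:RS}. For $\rho=0$ it follows from \eqref{eq:trivial}, since then $L=1/\lambda$.

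\step{Step 2 -- Reductions for $T_j$}
Put $b(\xi):=e^{i\lambda y\cdot\xi}\widehat f(\lambda\xi)$. Then $\|\partial^\alpha b\|_\infty\le S^{|\alpha|}\|f\|_1$ and $\|\partial^\alpha b\|_2\lesssim S^{|\alpha|}\lambda^{-n/2}\|f\|_2$. So for a large constant $C$, (E4) gives
\begin{equation}\label{eq:bsharp}
\|b^\sharp\|_{L^2(B_4)}\lesssim[f],\qquad b^\sharp(\xi):=\sum_{|\alpha|\le8n}S^{-|\alpha|}\sup_{|\xi'-\xi|\le C/S}|\partial^\alpha b(\xi')|.
\end{equation}
We cover $\{1/2\le|\xi|\le2\}$ by finitely many balls $B(\xi_0,d)$, with $d$ small and fixed, and change variables as in \eqref{eq:normal}. It then suffices to estimate the $L^1$-norm of
\[
I(x):=\lambda^n\int e^{i\lambda\tilde\varphi(x,\xi)}A(x,\xi)\,b(\xi)\dd\xi,
\]
where $A$ is supported in $\{|\xi-\xi_0|<d\}$ and
\begin{equation}\label{eq:A}
|\partial_\xi^\alpha\partial_x^\beta A|\lesssim\lambda^{m_1+(1-\rho)|\alpha|+\delta|\beta|}.
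\end{equation}
Let $X$, $M$, $\eta$, $\eta_0$ and $\phi$ be as in Lemma \ref{lem:phase}.

Suppose that $\rho>0$. Let $I_0$ be obtained from $I$ by inserting the factor $\psi_0(S(x-X(\xi))/d)$. In the integral $I-I_0$ we have
\[
|\nabla_\xi\tilde\varphi|\approx|x-X(\xi)|\gtrsim\lambda^{-\eps}\langle x\rangle.
\]
Each integration by parts in $\xi$ gains a factor
\[
\lambda^{-1}\big(R|\nabla_\xi\tilde\varphi|^{-1}+|\nabla_\xi\tilde\varphi|^{-2}\big)\lesssim\lambda^{2\eps-\rho}\langle x\rangle^{-1}.
\]
Hence $\|I-I_0\|_1\lesssim[f]$. We may therefore assume that $\supp A$ meets the set $\{|x-X(\xi)|\le2d\}$, since otherwise $I_0=0$. On this part of $\supp A$, the maps $\eta$ and $\eta_0$ take values in a ball $B(\xi_0,C_1d)$. If $d$ is small compared with $d_0$, Lemma \ref{lem:phase}(iii) shows that
\begin{equation}\label{eq:rankphi}
\rank\nabla^2\phi\le\kappa\quad\text{on }B(\xi_0,4C_1d).
\end{equation}

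\step{Step 3 -- The case $\max(\rho,\delta)\ge1-\rho$}
In this case $\rho>0$. In $I_0$ we take $\eta=\eta(x,\xi)$ as the variable of integration and put $z=\lambda x$. By Lemma \ref{lem:phase}(ii), $\|I_0\|_1=\|K_\lambda[\phi,\sigma]\|_1$, where
\[
\sigma(\lambda x,\eta)=\psi_0\big(S(x-X(\xi))/d\big)\,A(x,\xi)\,b(\xi)\,|\det\partial_\eta\xi|,\qquad\xi=\xi(x,\eta).
\]
Each $\eta$-derivative of this expression costs a factor $O(R)$, and each $x$-derivative costs $O(\max(R,\lambda^\delta))$. On its support, $|\xi(x,\eta)-\eta_0^{-1}(\eta)|\lesssim|x-X(\xi)|\lesssim1/S$. So $\sigma\in\mathcal A(R,\ell,G)$, where $\ell:=\max(R,\lambda^\delta)/\lambda$ and, by \eqref{eq:bsharp}, $\|G^*\|_2\lesssim\lambda^{m_1}[f]$. Theorem \ref{thm:kernel} with $c=\eps$ gives
\[
\|I_0\|_1\lesssim\Lambda_\kappa\lambda^{m_1}[f].
\]

If $\rho=1$, then $\ell\le1/R$ and $m_1=m_\infty$, and we conclude by \eqref{eq:simple} and \eqref{eq:RS}. If $\rho<1$, then $L=\lambda^{\max(\rho,\delta)-1}\ge h=\lambda^{-\min(\rho,1/2)}$. So \eqref{eq:Lambda} gives
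\[
\log_\lambda\Lambda_\kappa=\frac{n-\kappa}2\big(1-\rho+(\delta-\rho)_+\big)+\kappa\max\Big(\frac12,1-\rho\Big)=-m_1,
\]
and (ii) follows.

\step{Step 4 -- The case $\max(\rho,\delta)<1-\rho$}
Now $\rho<1/2$ and $m_1=m_\infty+m_2$. Put $s:=\lambda^{-\rho}$, so that $1/s\le R=\lambda s$. With $\chi$ as in the proof of Lemma \ref{lem:basic}, write $I=\sum_\nu I^\nu$ by inserting the factors $\chi(X(\xi)/s-\nu)$. The supports $E_\nu\subset B(\xi_0,d)$ of these factors have bounded overlap. Only $O(s^{-\kappa})$ of them are non-empty. This is trivial for $\rho=0$, and for $\rho>0$ it follows from $X=\nabla\phi\circ\eta_0$, \eqref{eq:rankphi} and Corollary \ref{cor:entropy}.

By Lemma \ref{lem:phase}(i),
\[
(x/s-\nu)\,e^{i\lambda\tilde\varphi}=(X/s-\nu)\,e^{i\lambda\tilde\varphi}-iR^{-1}M\nabla_\xi e^{i\lambda\tilde\varphi}.
\]
Integrating by parts, we see that for $|\gamma|\le n$ the function $(x/s-\nu)^\gamma I^\nu(x)$ is a finite sum of terms
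\[
\lambda^n\int_{E_\nu}e^{i\lambda\tilde\varphi(x,\xi)}A'(x,\xi)\,R^{-|\alpha|}\partial^\alpha b(\xi)\dd\xi,\qquad|\alpha|\le n,
\]
where $A'$ satisfies \eqref{eq:A}. The amplitudes $A'(x,\xi/\lambda)$ are uniformly in $S^{m_1}_{\rho,\delta}$, and the phases $\tilde\varphi$ for different $y$ differ only by conjugation with a translation. So by Proposition \ref{prop:DS}(i), each term has $L^2$-norm $O(\lambda^{m_1-m_2+n/2}\|b^\sharp\|_{L^2(E_\nu)})$. The Cauchy--Schwarz inequality, first in $x$ and then in $\nu$, gives
\[
\|I\|_1\lesssim s^{n/2}\lambda^{m_\infty+n/2}\sum_\nu\|b^\sharp\|_{L^2(E_\nu)}\lesssim s^{(n-\kappa)/2}\lambda^{m_\infty+n/2}[f]=[f].\qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{Th}\label{thm:main}
Let $n\ge2$, $1\le\kappa\le n-1$, $0\le\rho\le1$ and $0\le\delta<1$. Let $a\in S^m_{\rho,\delta}(\Rn)$, and let $\varphi\in\Phi^2$ be SND and have rank at most $\kappa$ near $\supp a$. Let $m_p$ be given by \eqref{eq:mp}.
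\begin{enumerate}
\item[(i)] If $1<p<\infty$ and $m\le m_p$, then $T_a^\varphi$ is bounded on $L^p(\Rn)$.
\item[(ii)] If $m\le m_1$, then $T_a^\varphi$ is bounded from $\mathscr H^1(\Rn)$ to $L^1(\Rn)$.
\item[(iii)] If $m\le m_\infty$, then $(T_a^\varphi)^*$ is bounded from $\mathscr H^1(\Rn)$ to $L^1(\Rn)$, and hence $T_a^\varphi$ is bounded from $L^\infty(\Rn)$ to $\mathrm{BMO}(\Rn)$.
\end{enumerate}
\end{Th}

\begin{Rem}
The theorem covers the usual local setting. Suppose that $a$ has compact $x$-support, and that $\varphi$ is defined, is non-degenerate and satisfies \eqref{eq:rank} only on a conic neighbourhood of a closed conic set containing $\supp a$. Localise to small balls in $x$ and to cones of much smaller aperture $d$, and pass to the form \eqref{eq:normal}. Multiply $\theta$ by cut-offs to a slightly larger ball and cone. By \eqref{eq:theta} the mixed Hessian of the product is $O(d)$, so we obtain a global SND phase in $\Phi^2$.
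\end{Rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:DS}(ii), it is enough to prove uniform bounds for finite sums of the operators $T_j$ with $j$ large.

\step{Step 1 -- Proof of (ii) and (iii)}
Let $\mathcal T_j$ denote $T_j$ in case (ii) and $T_j^*$ in case (iii), and let $K_j(x,y)$ be its kernel. Proposition \ref{prop:single} with $S=1$ shows that $\mathcal T_j$ is bounded on $L^1$, that is, $\sup_y\|K_j(\cdot,y)\|_1\lesssim1$. The components of $2^{-j}\nabla_yK_j$ are kernels of the same kind, with amplitudes that are uniformly in the same class and supported in $\supp a$. Hence $\sup_y\|\nabla_yK_j(\cdot,y)\|_1\lesssim2^j$.

Let $\at$ be an atom: it is supported in a ball $B$ of radius $r$, $|\at|\le|B|^{-1}$ and $\int\at=0$. The cancellation gives $\|\mathcal T_j\at\|_1\lesssim2^jr$. If $2^jr\ge1$, put $S:=\min(2^jr,2^{j\eps})$ and cut $\at$ into $O((2^jr/S)^n)$ pieces supported in balls of radius $2^{-j}S$. Each piece $f$ has $[f]\lesssim S^{n/2}(2^jr)^{-n}$. So Proposition \ref{prop:single} gives $\|\mathcal T_j\at\|_1\lesssim S^{-1/2}$. Therefore
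\[
\sum_j\|\mathcal T_j\at\|_1\lesssim\sum_{2^jr<1}2^jr+\sum_{2^jr\ge1,\ j\ge0}\big((2^jr)^{-1/2}+2^{-j\eps/2}\big)\lesssim1.
\]
Since finite sums of the $\mathcal T_j$ are continuous on $L^1$, this bound extends from atoms to $\mathscr H^1$.

\step{Step 2 -- Proof of (i)}
The order $m_p$ is an affine function of $1/p$ on $[0,1/2]$ and on $[1/2,1]$. For $1<p<2$, consider the amplitudes
\[
a(x,\xi)\,\langle\xi\rangle^{(1-z)m_1+zm_2-m_p},\qquad0\le\operatorname{Re}z\le1.
\]
They have the same support as $a$, and their seminorms grow polynomially in $\operatorname{Im}z$. Interpolation between (ii) and Proposition \ref{prop:DS}(i) gives the result. For $p>2$ we apply the same argument to the adjoints, using (iii) and $m_\infty$.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

Write $\xi=(\xi',\xi'',\xi_n)\in\R^\kappa\times\R^{n-\kappa-1}\times\R$. Let $\phi$ be real, smooth and homogeneous of degree one on $\Rn\setminus\{0\}$, with
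\[
\phi(\xi)=\frac{|\xi'|^2}{2\xi_n}\qquad\text{for }\xi_n\ge|\xi|/4.
\]
Then $\varphi(x,\xi):=x\cdot\xi+\phi(\xi)$ is an SND phase in $\Phi^2$, and its Hessian has rank $\kappa$ in this cone.

\begin{Th}\label{thm:sharp}
Let $1<p<\infty$ and $m>m_p$. Then there is $a\in S^m_{\rho,\delta}(\Rn)$, supported in $\{\xi_n\ge|\xi|/2\}$, such that $T_a^\varphi$ is not bounded on $L^p(\Rn)$.
\end{Th}

\begin{proof}
Let $\eps>0$ be small, and write $F\lessapprox F'$ for $F\lesssim_\eps\lambda^{C\eps}F'$, with $C$ independent of $\eps$. Let $\mathbf e:=(0,0,1)$. For large $\lambda$ we construct amplitudes $a_\lambda$, uniformly in $S^0_{\rho,\delta}$ and with $\xi$-support in $B(\lambda\mathbf e,\lambda/2)$, such that
\begin{equation}\label{eq:lower}
\|T^\varphi_{a_\lambda}\|_{L^p\to L^p}\gtrapprox\lambda^{-m_p}.
\end{equation}
This suffices: if the theorem were false, the closed graph theorem would bound these norms by $O(\lambda^{-m})$.

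\step{Step 1 -- Wave packets}
Let $\omega$ run over $\lambda^\rho\Z^n\cap B(\lambda\mathbf e,\lambda/10)$, which has $\approx\lambda^{n(1-\rho)}$ points. Let $\Omega(\omega)$ be a point of $\lambda^{\max(\rho,\delta)}\Z^n$ nearest to $\omega$. Thus $\Omega(\omega)=\omega$ if $\delta\le\rho$. For $\chi$ in a bounded subset of $\mathcal C_c^\infty$, put $\chi_\omega(\xi):=\chi(\lambda^{-\rho}(\xi-\omega))$, and assume that this is supported in $B(\lambda\mathbf e,\lambda/2)$. Let $w_\omega$ be the inverse Fourier transform of $e^{i\phi}\chi_\omega$. Set
\[
b:=\max(\lambda^{-\rho},\lambda^{\rho-1}),\qquad A:=\lambda^{n\rho}(\lambda^\rho b)^{-\kappa/2}.
\]
The integral in $\xi'$ defining $w_\omega$ is trivially $O(\lambda^{\kappa\rho})$, and it is $O(\lambda^{\kappa/2})$ by the dispersive estimate for the Schr\"odinger equation. Hence $|w_\omega|\lesssim A$.

Moreover, $w_\omega(x)=O(\lambda^{-N}\langle x\rangle^{-N})$ for every $N$ outside the set
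\[
P_\omega:=\big\{x:\ |x'+\omega'/\omega_n|\le\lambda^\eps b,\ \ |x''|+\big|x_n-|x'|^2/2\big|\le\lambda^{2\eps-\rho}\big\}.
\]
Indeed, if the first inequality fails, each integration by parts in $\xi'$ gains $\lambda^{-\eps}$, since $b\ge\lambda^{-\rho}$ and $b\ge\lambda^{-1/2}$. If only the second fails, we integrate by parts in $\xi''$, or with the vector field $\partial_{\xi_n}+\frac12(\xi'/\xi_n-x')\cdot\nabla_{\xi'}$, which maps $\varphi$ to $x_n-|x'|^2/2$. The decay in $x$ comes from $|\nabla_\xi\varphi|\approx|x|$ for large $x$.

\step{Step 2 -- The case $p\ge2$, and the case $\delta\le\rho$}
Take $0\le\chi\in\mathcal C_c^\infty(B_{1/10})$, not identically zero, and $\tilde\chi\in\mathcal C_c^\infty(B_{1/5})$ equal to one on $\supp\chi$. For signs $s_\omega=\pm1$, put
\[
\widehat f:=\sum_\omega s_\omega e^{-i\phi}\chi_\omega,\qquad a_\lambda(x,\xi):=\sum_\omega s_\omega e^{ix\cdot(\Omega(\omega)-\omega)}\tilde\chi_\omega(\xi).
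\]
Then $a_\lambda$ is uniformly in $S^0_{\rho,\delta}$, and $f(x)=\sum_\omega s_\omega\overline{w_\omega(-x)}$. Each point lies in $\lessapprox\lambda^{n(1-\rho)}b^\kappa$ of the sets $P_\omega$. So $\sum_\omega|w_\omega|^2\lessapprox\lambda^{n+(n-\kappa)\rho}$, while the integral of this sum is $O(\lambda^n)$. By Khintchine's inequality, the signs can be chosen so that
\[
\|f\|_p\lessapprox\lambda^{n/2+(n-\kappa)\rho(1/2-1/p)}.
\]

On the other hand, $T^\varphi_{a_\lambda}f(x)=\lambda^{n\rho}\check\chi(\lambda^\rho x)\sum_\omega e^{ix\cdot\Omega(\omega)}$. For a small constant $c$, this has modulus $\gtrsim\lambda^n$ within distance $c/\lambda$ of $2\pi\lambda^{-\max(\rho,\delta)}\Z^n\cap B(0,c\lambda^{-\rho})$. Hence
\[
\|T^\varphi_{a_\lambda}f\|_p\gtrsim\lambda^{n-n/p+n(\delta-\rho)_+/p},
\]
which proves \eqref{eq:lower} for $p\ge2$. If $\delta\le\rho$, then $T^\varphi_{a_\lambda}$ is a Fourier multiplier and $m_p=m_{p'}$. So in that case \eqref{eq:lower} follows for $p<2$ by duality.

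\step{Step 3 -- The case $p<2$ and $\delta>\rho$}
Put $q:=\lambda^{(\delta-\max(\rho,1-\rho))_+}$, so that $qb=\max(b,\lambda^{\delta-1})$. Let
\[
Y:=\{(y',0,y_n):\ y'\in b\Z^\kappa,\ |y'|\le qb,\ y_n\in\lambda^{-\rho}\Z,\ |y_n|\le1\}.
\]
Then $\#Y\approx q^\kappa\lambda^\rho$. Take $g\ne0$ with $\widehat g\in\mathcal C_c^\infty(B(\mathbf e,1/20))$, and put $f(x):=\sum_{y\in Y}\lambda^ng(\lambda(x-y))$. The points of $Y$ are $\lambda^{-\rho}$-separated and $\rho<1$, so
\[
\|f\|_p\lesssim(\#Y)^{1/p}\lambda^{n-n/p},\qquad\|f\|_2^2\approx\#Y\,\lambda^n.
\]
Now take $\chi$ equal to one on $[-1,1]^n$, and put $u_\omega:=e^{i\phi(D)}\chi_\omega(D)f$. This is the sum of the translates by $y\in Y$ of a wave packet as in Step 1. For given $x$ and $\omega$, we have $x-y\in P_\omega$ for $\lessapprox1$ points $y\in Y$. Hence $A':=\max_\omega\|u_\omega\|_\infty\lessapprox A$. For signs $s_\Omega=\pm1$, define
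\[
a_\lambda(x,\xi):=\frac1{A'}\sum_\omega s_{\Omega(\omega)}\,e^{ix\cdot\Omega(\omega)}\,\overline{u_\omega(x)}\,\chi_\omega(\xi).
\]
The coefficient of each $\chi_\omega$ is bounded by one and has spectrum in $B(0,C\lambda^\delta)$. By Bernstein's inequality, $a_\lambda$ is uniformly in $S^0_{\rho,\delta}$. We have
\[
T^\varphi_{a_\lambda}f(x)=\frac1{A'}\sum_\Omega s_\Omega e^{ix\cdot\Omega}F_\Omega(x),\qquad F_\Omega:=\sum_{\Omega(\omega)=\Omega}|u_\omega|^2.
\]
By Khintchine's inequality, for suitable signs $\|T^\varphi_{a_\lambda}f\|_p\gtrapprox A^{-1}\|F\|_p$, where $F:=(\sum_\Omega F_\Omega^2)^{1/2}$.

Let $E:=\{|x|\le C\lambda^{2\eps},\ |x''|\le\lambda^{2\eps-\rho}\}$, so that $|E|\lessapprox\lambda^{-(n-\kappa-1)\rho}$. By Step 1, the integral of $F_\Omega$ outside
\[
E_\Omega:=\{x\in E:\ |x'+\Omega'/\Omega_n|\le C\lambda^\eps qb\}
\]
is $O(\lambda^{-N})$. Each point lies in $\lessapprox\mathcal N:=\lambda^{n(1-\delta)}(qb)^\kappa$ of the sets $E_\Omega$. By Plancherel's theorem and H\"older's inequality,
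\[
\#Y\,\lambda^n\lesssim\sum_\Omega\int_{E_\Omega}F_\Omega\lessapprox\mathcal N^{1/2}\int_EF\le\mathcal N^{1/2}|E|^{1-1/p}\|F\|_p.
\]
Altogether,
\begin{align*}
\frac{\|T^\varphi_{a_\lambda}f\|_p}{\|f\|_p}&\gtrapprox A^{-1}\mathcal N^{-1/2}\big(q^\kappa\lambda^{(n-\kappa)\rho}\big)^{1-1/p}\lambda^{n/p}\\
&=q^{-\kappa(1/p-1/2)}\,\lambda^{(n-(n-\kappa)\rho)(1/p-1/2)+n(\delta-\rho)/2}=\lambda^{-m_p}.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFM}
{\sc L. Caffarelli, M. Feldman, and R. McCann}, {\em Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer. Math. Soc., 15 (2002), pp.~1--26.

\bibitem{CCW}
{\sc A. Carbery, M. Christ, and J. Wright}, {\em Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc., 12 (1999), pp.~981--1015.

\bibitem{CIS}
{\sc A. J. Castro, A. Israelsson, and W. Staubach}, {\em Regularity of Fourier integral operators with amplitudes in general H\"ormander classes}, Anal. Math. Phys., 11 (2021), article 121. Preprint arXiv:2003.12878.

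\bibitem{CL}
{\sc S. S. Chern and R. K. Lashof}, {\em On the total curvature of immersed manifolds}, Amer. J. Math., 79 (1957), pp.~306--318.

\bibitem{DS}
{\sc D. Dos Santos Ferreira and W. Staubach}, {\em Global and local regularity of Fourier integral operators on weighted and unweighted spaces}, Mem. Amer. Math. Soc., 229 (2014).

\bibitem{FS}
{\sc C. Fefferman and E. M. Stein}, {\em $H^p$ spaces of several variables}, Acta Math., 129 (1972), pp.~137--193.

\bibitem{Fe}
{\sc D. Ferus}, {\em Totally geodesic foliations}, Math. Ann., 188 (1970), pp.~313--316.

\bibitem{HN}
{\sc P. Hartman and L. Nirenberg}, {\em On spherical image maps whose Jacobians do not change sign}, Amer. J. Math., 81 (1959), pp.~901--920.

\bibitem{Ho}
{\sc L. H\"ormander}, {\em Fourier integral operators. I}, Acta Math., 127 (1971), pp.~79--183.

\bibitem{IMS}
{\sc A. Israelsson, T. Mattsson, and W. Staubach}, {\em Boundedness of Fourier integral operators on classical function spaces}, J. Funct. Anal., 285 (2023). Preprint arXiv:2302.00312.

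\bibitem{Ru1}
{\sc M. Ruzhansky}, {\em On the sharpness of Seeger--Sogge--Stein orders}, Hokkaido Math. J., 28 (1999), pp.~357--362.

\bibitem{Ru2}
{\sc M. Ruzhansky}, {\em Regularity theory of Fourier integral operators with complex phases and singularities of affine fibrations}, vol.~131 of CWI Tract, Amsterdam, 2001.

\bibitem{Ru3}
{\sc M. Ruzhansky}, {\em On local and global regularity of Fourier integral operators}, arXiv:0802.2142.

\bibitem{SSS}
{\sc A. Seeger, C. D. Sogge, and E. M. Stein}, {\em Regularity properties of Fourier integral operators}, Ann. of Math. (2), 134 (1991), pp.~231--251.

\bibitem{WH}
{\sc G. Wang and S. He}, {\em Notes on regularity of Fourier integral operators with symbol in $S^m_{0,\delta}$}, arXiv:2412.00409.

\bibitem{Yo}
{\sc Y. Yomdin}, {\em The geometry of critical and near-critical values of differentiable mappings}, Math. Ann., 264 (1983), pp.~495--515.

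\bibitem{ZL}
{\sc X. Zhu and W. Li}, {\em Endpoint regularity of general Fourier integral operators}, arXiv:2408.15280.

\end{thebibliography}

\end{document}
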